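\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\E{\mathbb E}\def\P{\mathbb P}\def\eps{\varepsilon}
\def\Pq{\Pi^{(q)}}\def\cH{\mathcal H}\def\cA{\mathcal A}

\begin{document}
\title{Stable rigidity and recurrence: determinantal processes and the Fermi gas with spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a point process stably rigid if every finite superposition of independent copies of it is number rigid. For translation invariant determinantal processes whose projection kernel $K$ decays like a power or faster, we prove that stable rigidity holds if and only if the random walk with step density proportional to $|K|^2$ is recurrent. Thus linear statistics account for all rigidity that survives superposition. The main work is to exclude every non-linear way of recovering the number of points. As an application, the free Fermi gas with any smooth Fermi surface and sufficiently many spin states has no rigidity at all in any dimension $d\ge2$: its conditional law in a bounded set is equivalent to the Poisson law. The same holds for superpositions of many Ginibre ensembles on $\C^n$, $n\ge2$. The proof carries one particle to infinity along a random route of spin flips. In the plane the route is hierarchical and uses the slow decay of the kernel.
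\end{abstract}

\section{Introduction}

\subsection{Background}
A point process is number rigid if the configuration outside any bounded set determines the number of points inside. Ghosh and Krishnapur \cite{GK} showed that a determinantal process can be number rigid only if its kernel is a projection. They asked for a criterion for rigidity and tolerance in terms of the kernel, in particular for translation invariant processes on $\R^d$.

The standard proof of rigidity, due to Ghosh and Peres \cite{GP}, finds linear statistics of small variance. When no such statistics exist, some non-linear function of the outside configuration might still reveal the number of points. This does happen for small Gaussian perturbations of $\Z^3$ \cite{PS}. Such functions are hard to exclude for a projection kernel, since every approximation by projections of finite rank has a fixed number of points and is therefore rigid.

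Rigidity proved by linear statistics passes to superpositions of independent copies, because variances add. We prove a converse for determinantal processes. The superpositions are natural models in their own right: they describe the positions of free fermions with spin.

\subsection{Setup and basic notions}
Throughout, $K$ is the continuous kernel of the orthogonal projection onto a non-zero subspace $H\subset L^2(\R^d)$, and
\[
|K(x,y)|=k(x-y)
\]
for some function $k$. The elements of $H$ are continuous and $K$ is its reproducing kernel. Let $\Pi$ be the determinantal process with kernel $K$; see \cite{HKPV}. We write $\Pq$ for the union of $q$ independent copies of $\Pi$, with no record of which copy a point came from. This is the $\alpha$-determinantal process of \cite{ST} with kernel $qK$ and $\alpha=-1/q$. The number of its points in $D$ is $N_D$, and its restriction to $D$ is $\Pq_D$.

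The two main examples are the following.
\begin{itemize}
\item \emph{The Fermi gas.} Here $K(x,y)=(2\pi)^{-d}\int_\Omega e^{i\xi\cdot(x-y)}d\xi$ for a bounded open set $\Omega$, whose boundary is the Fermi surface. The process $\Pq$ is the gas with $q$ spin states.
\item \emph{The Ginibre ensemble on $\C^n=\R^{2n}$.} Here $K(z,w)=\pi^{-n}e^{z\cdot\bar w-|z|^2/2-|w|^2/2}$.
\end{itemize}

\begin{definition}[Stable rigidity]
The process $\Pi$ is stably rigid if $\Pq$ is number rigid for every $q\ge1$.
\end{definition}

\begin{definition}[Recurrence]
The kernel is recurrent if $\int_{|\xi|<1}d\xi/\mathfrak s(\xi)=\infty$, where
\[
\mathfrak s(\xi)=\int(1-\cos\xi\cdot x)\,k(x)^2\,dx .
\]
\end{definition}
The function $\mathfrak s$ is the structure factor of $\Pi$. By the Chung--Fuchs theorem, the condition says that the random walk with step density proportional to $k^2$ is recurrent.

We measure the failure of rigidity by a total variation distance between laws:
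\[
\tau_q(D)=d_{\rm TV}\Big(\big(N_D,\Pq_{D^c}\big),\ \big(N_D+1,\Pq_{D^c}\big)\Big)\in[0,1].
\]
If $N_D$ is determined by $\Pq_{D^c}$, or even if its residue modulo some integer greater than one is, then $\tau_q(D)=1$.

\subsection{Earlier work on rigidity and tolerance}
\subsubsection{Known models}
Number rigidity holds for the Ginibre ensemble on $\C$ \cite{GP} and for the sine process \cite{G}. General sufficient conditions appear in \cite{GL,BDQ}. Lachi\`eze-Rey \cite{LR} proved that a second order stationary point process is number rigid whenever the reciprocal of its structure factor is not integrable at the origin. He also proved a converse for determinantal processes, which concerns linear predictors only. Holroyd and Soo \cite{HS} proved insertion and deletion tolerance for the Bergman process on the unit disk. Peres and Sly \cite{PS} proved them for large Gaussian perturbations of $\Z^d$, $d\ge3$.

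\subsubsection{Related literature}
Moving a missing point to infinity along a random path is the method of \cite{PS}, which uses the unpredictable paths of \cite{BPP}. Our operator is a fermionic analogue of the averaged path products used for group synchronization in \cite{AMMSS,GS}. Those arguments rest on independence along the path, and their paths require $d\ge3$. Our planar construction was suggested by Levitov's heuristic \cite{L} that hopping amplitudes $|x|^{-a}$ with $a<d$ delocalize a particle.

In physics, the undetectability of an added particle is studied as strong-to-weak symmetry breaking. For experimental and theoretical work on Fermi gases, see \cite{W,Sa}.

\section{Our results}

\subsection{The Fermi gas and the Ginibre ensemble}
\begin{theorem}\label{thm:fermi}
Let $\Pi$ be the Fermi gas in dimension $d\ge2$ with a $C^\infty$ Fermi surface, or the Ginibre ensemble on $\C^n$ with $n\ge2$. There is $q_0$ such that the following holds for all $q\ge q_0$ and all bounded Borel sets $D$. Almost surely, the conditional law of $\Pq_D$ given $\Pq_{D^c}$ is mutually absolutely continuous with the law of the Poisson process on $D$.
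\end{theorem}
In the language of \cite{GK}, these processes are strongly tolerant subject to no constraint, and only constants are rigid. The restrictions on the dimension are sharp, since the sine process and the Ginibre ensemble on $\C$ are stably rigid. In particular the two basic planar examples behave in opposite ways.

\subsection{A criterion in terms of the kernel}
\begin{definition}\label{def:order}
The kernel has order $a$ if there are an open convex cone $\mathcal C\ne\R^d$ and constants $c,C>0$ such that
\[
k(x)\le C|x|^{-a}\quad(x\in\mathcal C),\qquad
\int_{\mathcal C\cap\{R<|x|<2R\}}k(x)^2dx\ge cR^{d-2a}\quad\text{for all large }R.
\]
\end{definition}
The cone may be a half-space. Since $k\in L^2$, necessarily $a>d/2$.

\begin{theorem}\label{thm:crit}
Suppose that either $k(x)=O(|x|^{-d})$ or $K$ has order $a$ for some $a<d$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Pi$ is stably rigid.
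\item[(ii)] $K$ is recurrent.
\item[(iii)] $d\le2$ and $k(x)=O(|x|^{-d})$.
\end{enumerate}
\end{theorem}

\subsection{Two mechanisms for tolerance}
Both theorems come from the next two. In the first, transience is due to the dimension. In the second it is due to long jumps, and the dimension is arbitrary.

\begin{theorem}\label{thm:short}
Let $d\ge3$. Suppose that $k(x)=O(|x|^{-1-\delta})$ for some $\delta>0$, or that $\Pi$ is a Fermi gas with any bounded $\Omega$. Then for all large $q$, $\tau_q(D)\to0$ as the cube $D$ increases to $\R^d$.
\end{theorem}

\begin{theorem}\label{thm:long}
Let $d\ge1$, let $K$ have order $a<d$, and let $0<\gamma<(d-a)/2d$. There is a constant $C$ such that, for all large $q$ and all bounded Borel sets $D$ of volume $|D|\ge1$,
\[
\tau_q(D)\le C|D|^{-\gamma}.
\]
\end{theorem}

\begin{remark}
The number of copies required depends on the kernel but not on $D$. It is large, and we have not optimized it. Our method does not decide the cases $q=1$ and $q=2$. So we settle the problem of \cite{GK} for stable rigidity, within the class of Theorem~\ref{thm:crit}, and not for the rigidity of a single copy.
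\end{remark}

\section{Moving a particle along a random route}

Let $D\subset\Lambda$ be bounded Borel sets. Define $\tau_q(D,\Lambda)$ like $\tau_q(D)$, with $\Lambda\setminus D$ in place of $D^c$. Events can be approximated by local events, so $\tau_q(D)=\sup_\Lambda\tau_q(D,\Lambda)$.

A \emph{route} is a bounded random sequence $x_0,\dots,x_n\in\R^d$ with a bounded joint density such that, almost surely, $x_0\in D$, $x_n\notin\Lambda$, and a fixed linear functional increases strictly along the sequence. Step $e\in[n]=\{1,\dots,n\}$ goes from $x_{e-1}$ to $x_e$. The steps are divided into at most $r$ \emph{classes}, which may depend measurably on the sequence.

We call the $q$ copies of $\Pi$ \emph{colours}. A colouring $c:[n]\to[q]$ is \emph{admissible} if steps in different classes have different colours. It defines the matrix
\[
T_{ef}=K(x_{f-1},x_e)\,\mathbf 1\{c_e=c_f\},\qquad e,f\in[n].
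\]
Below, $(I,J)$ ranges over pairs of non-empty subsets of $[n]$ of equal size. Put $S(I,J)=I\cup(J-1)$, and let $p_S$ be the joint density of $(x_i)_{i\in S}$.

\begin{proposition}\label{prop:route}
Let $q\ge r$. Suppose there are constants $M$, $w(I,J)$ and $c_0>0$ such that, almost surely and for every admissible colouring,
\[
\big\|(K(x_i,x_j))_{0\le i,j\le n}\big\|\le M,\qquad|\det T|\ge c_0,\qquad|\det T_{I^c,J^c}|\le w(I,J)\,|\det T|.
\]
Set
\[
\lambda=\frac{M+1}{\lfloor q/r\rfloor},\qquad \eta(I,J)=\lambda^{|I|/2}\,w(I,J)\,\|p_{S(I,J)}\|_2 .
\]
Then $\tau_q(D,\Lambda)\le2\eta$ with $\eta=\sum_{I,J}\eta(I,J)$. If the $x_i$ take values in pairwise disjoint deterministic sets, one may instead take $\eta=(\sum_{I,J}\eta(I,J)^2)^{1/2}$.
\end{proposition}

The idea is to move a particle of colour $c_e$ from $x_{e-1}$ to $x_e$, for all $e$ at once. At the intermediate points this only changes colours, which are not observed. The visible effect is that one particle leaves $D$. We show that a weighted average of these operations nearly fixes the wave function.

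\begin{proof}
\emph{Step 1: finite rank.} Let $(\varphi_j)$ be an orthonormal basis of $H$, and let $K_N$ be the kernel of $H_N={\rm span}(\varphi_1,\dots,\varphi_N)$. By Dini's theorem and Cauchy--Schwarz, $K_N\to K$ locally uniformly. The $m$-point correlation functions converge and are bounded by $k(0)^m$. By inclusion--exclusion the Janossy densities converge, so the processes converge in total variation on bounded sets.

The hypotheses hold for $K_N$ with the same $M$, and with $c_0-o(1)$ and $w(I,J)+o(1)$. As there are finitely many pairs $(I,J)$, it suffices to prove the conclusion for $K_N$. From now on $T$ is formed with $K_N$.

Let $\Xi=\R^d\times[q]$, with Lebesgue times counting measure, and let $\cH=H_N\otimes\C^q\subset L^2(\Xi)$. Let $\Psi$ be a unit vector in the top exterior power $\bigwedge^{qN}\cH$. It is an antisymmetric function on $\Xi^{qN}$, and $|\Psi|^2$ is the law of $q$ independent copies of the process with kernel $K_N$, marked by colour.

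\emph{Step 2: a form that shifts $N_D$.} Give the classes disjoint palettes of $\lfloor q/r\rfloor$ colours. Given the route, choose the $c_e$ independently, each uniform in the palette of its class. Put
\[
u_e=(x_{e-1},c_e),\qquad v_e=(x_e,c_e).
\]
For an antisymmetric function $\Phi$ of $l$ variables let $a(v)\Phi=\sqrt l\,\Phi(v,\cdot)$. Inner products are antilinear in the first argument. On $\bigwedge^{qN}L^2(\Xi)$ define
\[
W(\Phi,\Phi')=\E\,\frac{\langle a(v_n)\cdots a(v_1)\Phi,\ a(u_n)\cdots a(u_1)\Phi'\rangle}{\det T}.
\]
This form is bounded, because $(u_e)$ and $(v_e)$ have bounded densities. We shall prove that
\begin{equation}\label{eq:fix}
|W(\Phi,\Psi)-\langle\Phi,\Psi\rangle|\le\eta\|\Phi\|,\qquad
|W(\Psi,\Phi)-\langle\Psi,\Phi\rangle|\le\eta\|\Phi\|.
\end{equation}

This implies the proposition. Indeed, let $0\le g\le1$ be measurable. Set $G=g(N_D,X)$ and $G_+=g(N_D+1,X)$, where $X$ is the uncoloured configuration in $\Lambda\setminus D$. The two configurations paired in $W$ have the same positions, except that the first contains $x_n\notin\Lambda$ and the second contains $x_0\in D$. Hence $W(\Psi,G\Psi)=W(G_+\Psi,\Psi)$. By \eqref{eq:fix}, the expectations of $G$ and $G_+$ under $|\Psi|^2$ differ by at most $2\eta$.

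We prove the first inequality in \eqref{eq:fix}. For the second, exchange $u$ with $v$ and $T$ with $T^*$.

\emph{Step 3: particles and holes.} By density we may assume that $\Phi\in\bigwedge^{qN}(\cH\oplus\cH')$, where $\cH'\perp\cH$ is a finite-dimensional space of continuous functions. Let $K_v\in\cH$ and $K'_v\in\cH'$ represent evaluation at $v$. Write $a^*(f)$ for exterior multiplication by $f$ and $a(f)$ for its adjoint, so that $a(v)=a(K_v)+a(K'_v)$. The numerator in $W(\Phi,\Psi)$ equals
\[
\Big\langle\Phi,\ \prod_{e=1}^n\big(a^*(K_{v_e})+a^*(K'_{v_e})\big)\;a(K_{u_n})\cdots a(K_{u_1})\Psi\Big\rangle .
\]
Expand the product and move each $a^*(K_{v_e})$ to the right. It annihilates $\Psi$, and its anticommutator with $a(K_{u_f})$ is $T_{ef}$. We obtain Wick's formula
\begin{equation}\label{eq:wick}
W(\Phi,\Psi)-\langle\Phi,\Psi\rangle=\sum_{I,J}\pm\,\E\Big[\frac{\det T_{I^c,J^c}}{\det T}\,\phi(v_I,u_J)\Big].
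\end{equation}
Here $v_I=\{v_e:e\in I\}$, $u_J=\{u_f:f\in J\}$, and, up to a sign depending on the ordering,
\[
\phi(V,U)=\Big\langle\Phi,\ \prod_{v\in V}a^*(K'_v)\prod_{u\in U}a(K_u)\,\Psi\Big\rangle .
\]

\emph{Step 4: a Bessel inequality.} Creating $m$ vectors of $\cH'$ and annihilating $m$ vectors of $\cH$ in $\Psi$ gives an isometric embedding of $\bigwedge^m\cH'\otimes\bigwedge^m\overline{\cH}$. The ranges are orthogonal for different $m$. Let $\Phi_m$ be the component of $\Phi$ in the $m$-th range.

Consider $m$-point sets $V\subset\Xi$ whose positions are distinct and have a Gram matrix of norm at most $M$. Let $\nu_V$ be the reference measure of $\Xi$ plus a unit atom at $(x,c)$ for every position $x$ of $V$ and every $c\in[q]$. Then
\[
\int|\langle K'_v,f'\rangle|^2dv=\|f'\|^2\quad(f'\in\cH'),\qquad
\int|\langle K_u,f\rangle|^2d\nu_V(u)\le(M+1)\|f\|^2\quad(f\in\cH).
\]
Define a measure on pairs $(V,U)$ of unordered $m$-tuples by
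\[
\sigma_m=\frac{dv_1\cdots dv_m}{m!}\,\frac{d\nu_V(u_1)\cdots d\nu_V(u_m)}{m!}.
\]
Apply the $m$-th exterior power of the second bound with $V$ fixed, and then that of the first. This gives $\int|\phi|^2d\sigma_m\le(M+1)^m\|\Phi_m\|^2$. Consequently
\begin{equation}\label{eq:bessel}
\sum_m(M+1)^{-m}\int|\phi|^2d\sigma_m\le\|\Phi\|^2 .
\end{equation}

\emph{Step 5: densities.} Fix $(I,J)$ with $|I|=m$, and let $S=S(I,J)$. The pair $(v_I,u_J)$ occupies exactly the positions $(x_i)_{i\in S}$, and the increasing linear functional determines their labels. Once we specify which points of $U$ share a position with a point of $V$, the measure $\sigma_m$ is Lebesgue measure in the distinct positions times counting measure in the colours.

So $(v_I,u_J)$ has a $\sigma_m$-density $F_{I,J}$, equal to $p_S$ times the conditional probability of the colours. At least $m$ steps are involved, so this probability is at most $\lfloor q/r\rfloor^{-m}$. Hence
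\[
(M+1)^m\int F_{I,J}^2\,d\sigma_m\le\lambda^m\|p_S\|_2^2 .
\]
The modulus of \eqref{eq:wick} is at most $\sum_{I,J}w(I,J)\int|\phi|F_{I,J}\,d\sigma_{|I|}$. Cauchy--Schwarz and \eqref{eq:bessel} now give \eqref{eq:fix} with $\eta=\sum\eta(I,J)$. If the $x_i$ lie in disjoint deterministic sets, the $F_{I,J}$ have disjoint supports, which gives the second value of $\eta$.
\end{proof}

\section{Dimension three and higher: Proof of Theorem~\ref{thm:short}}

We use two known results.
\begin{itemize}
\item \emph{Exponential intersection tails} \cite[Theorem 1.3]{BPP}. There is a law on infinite oriented paths from the origin of $\Z^3$ such that the number of edges common to two independent paths has an exponential tail.
\item \emph{Paving} \cite{MSS}. For every $\eps>0$ there is $r$ with the following property. The index set of any complex square matrix $A$ with zero diagonal can be split into $r$ classes whose principal submatrices have norm at most $\eps\|A\|$. (Apply the Hermitian statement to the real and imaginary parts of $A$.)
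\end{itemize}

Let $z_i\in\R^3\times\{0\}\subset\R^d$ be the midpoint of edge $i+1$ of such a path. Choose $h>0$ so that $k(x)\ge k(0)/2$ for $|x|\le2h$. Independently, let $\zeta$ be uniform on $\{(j,-j,0,\dots,0):j\in\Z,\ |j|\le R\}$, and let the $t_i$ be independent and uniform in the centred ball of radius $h/10$. Let $v$ be the volume of this ball. Put
\[
x_i=h(\zeta+z_i)+t_i .
\]
For each integer $R\ge0$ we have $x_0\in D$ once $D$ is large, and $x_n\notin\Lambda$ once $n$ is large. The sum of the first three coordinates of $x_i$ is within $h/5$ of $h(i+\frac12)$. So the $x_i$ lie in disjoint slabs, and
\[
|x_i-x_j|\ge h|i-j|/3,\qquad|x_e-x_{e-1}|\le2h .
\]

The Gram matrix has norm at most some $M$ independent of $n$ and $R$. Under the decay hypothesis this follows from bounded row sums. For bounded $\Omega$ it is the Plancherel--P\'olya inequality for separated sets.

The matrix $(K(x_{f-1},x_e))_{e,f}$ therefore has off-diagonal part of norm at most $2M$. Choose the classes by paving, so that this part has norm at most $k(0)/4$ on each class. The number $r$ of classes depends only on $K$. Splitting a class into colours does not increase the norm. The diagonal entries have modulus at least $k(0)/2$, so $\|T^{-1}\|\le4/k(0)$ for every admissible colouring. Jacobi's identity
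\begin{equation}\label{eq:jacobi}
|\det T_{I^c,J^c}|=|\det T|\,|\det(T^{-1})_{J,I}|
\end{equation}
allows us to take $w(I,J)=(4/k(0))^{|I|}$.

For a finite non-empty set $S$ of indices, let $\pi_R(S)$ be the probability that two independent copies of $(\zeta+z_i)_{i\in S}$ coincide. Then $\|p_S\|_2^2=v^{-|S|}\pi_R(S)$. Each $S$ comes from at most $4^{|S|}$ pairs $(I,J)$, and $|I|\ge|S|/2$. For large $q$, Proposition~\ref{prop:route} gives
\[
\tau_q(D)^2\le4\sum_{S\neq\emptyset}\nu^{|S|}\pi_R(S),\qquad\nu=\frac{16\sqrt\lambda}{v\,k(0)} .
\]
Averaging over translates does not increase an $\ell^2$ norm, so $\pi_R(S)\le\pi_0(S)$. Also $\pi_R(S)\le1/(2R+1)$. Finally,
\[
\sum_{S\ne\emptyset}\nu^{|S|}\pi_0(S)\le\E(1+\nu)^{\#\{\text{common edges}\}},
\]
which is finite for large $q$. By dominated convergence the bound on $\tau_q(D)$ tends to $0$ as $R\to\infty$. \qed

\section{Slowly decaying kernels: Proof of Theorem~\ref{thm:long}}

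A step of length $\ell$ costs a factor $\ell^{a}$ in Proposition~\ref{prop:route}. Its own randomness gains only $\ell^{-d/2}$. We therefore place it between two shorter routes of size almost $\ell$, and let their randomness pay for the rest. This succeeds when $a<d$.

\subsection{The hierarchical route}
Let $b=d(1-2\gamma)$, so that $b/2<a<b<d$. Fix $\theta\in(1,b/a)$ and an integer $s\ge1$ with
\[
\delta:=a-b/2-a\theta^{-s}>0.
\]
By Definition~\ref{def:order} there are $c_1,c_2\in(0,1]$ such that, for large $R$, the set
\[
G(R)=\{x\in\mathcal C:\ R<|x|<2R,\ k(x)\ge c_1R^{-a}\}
\]
has volume at least $c_2R^d$. Let $\ell_j=L^{\theta^j}$, where $L$ is a large constant.

Take $n=2^{t+1}-1$. The \emph{level} of an integer $e\ge1$ is the largest $j$ such that $2^j$ divides $e$, and we then write $\ell(e)=\ell_j$. Let $x_0$ be uniform on $D$ and $x_e-x_{e-1}$ uniform on $G(\ell(e))$, all independently. Some linear functional is positive on $\mathcal C$, and it increases along the route.

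On $\{0,\dots,n\}$ define the symmetric function
\[
\rho(i,i')=\max_{i<e\le i'}\ell(e)\quad(i<i'),\qquad\rho(i,i)=1 .
\]
It satisfies the ultrametric inequality. The set $\{i':\rho(i,i')<\ell_j\}$ is the dyadic interval of $2^j$ indices containing $i$, truncated at $n$. At most $2^j$ indices $i'$ have $\rho(i,i')=\ell_j$.

If $\rho(i,i')=\ell_j$, the steps between $i$ and $i'$ consist of one of level $j$ and fewer than $2^{j+1}$ of lower level. So for large $L$ we have $|x_i-x_{i'}|\ge\rho(i,i')/2$. In particular $x_n\notin\Lambda$ for large $t$. Since $x_i-x_{i'}\in\pm\mathcal C$ and $k$ is even,
\begin{equation}\label{eq:env}
|K(x_i,x_{i'})|\le C_1\rho(i,i')^{-a},\qquad|K(x_{e-1},x_e)|\ge c_1\ell(e)^{-a},
\end{equation}
where $C_1\ge1$ does not depend on $L$. Row sums bound the norm of the Gram matrix by $M=C_1(1+\sum_j2^j\ell_j^{-a})$.

Order the steps by level, breaking ties by index, and denote this order by $\prec$. For a step $f$ of level $j$, let $Q_f$ be the dyadic interval of $2^{j+s}$ indices containing both its endpoints $f-1$ and $f$. At most $2^s$ steps $e\succ f$ have an endpoint in $Q_f$, because they are multiples of $2^j$. Assign classes greedily in decreasing order. With $r=2^s+1$ classes we can ensure that
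\begin{center}
if $f\prec e$ are in the same class, then neither endpoint of $e$ is in $Q_f$.
\end{center}
From now on, sums over $f\prec e$ run over the class of $e$ only.

Call $i$ \emph{free for $e$} if it is an endpoint of a step $e'\succeq e$ in the class of $e$. For such $i$, and $f\prec e$ in that class, we have $\rho(i,f-1)=\rho(i,f)$ and $\ell(f)\le\rho(i,f)^{\theta^{-s}}$. Therefore
\begin{equation}\label{eq:small}
\sum_{f\prec e}\ell(f)^a\rho(i,f)^{b/2-a}\le\eps:=\sum_{j\ge0}2^j\ell_j^{-\delta}.
\end{equation}
If $i$ and $i'$ are both free for $e$, one of $\rho(i,f)$ and $\rho(i',f)$ is at least $\rho(i,i')$. Hence
\begin{equation}\label{eq:conv}
\sum_{f\prec e}\ell(f)^a\rho(i,f)^{-a}\rho(i',f)^{-a}\le2\eps\,\rho(i,i')^{-a}.
\end{equation}
Put $\kappa=4C_1/c_1\ge4$, and fix $L$ so large that $\eps\le1/(2\kappa^2)$. None of these constants depends on $n$, $D$ or $q$.

\subsection{Bounding the minors}
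The diagonal entries of $T$ have very different sizes, so we use Gaussian elimination, starting from the shortest steps. Let $\mathbf 1_e\in\R^n$ be the coordinate vectors. Define deterministic non-negative vectors recursively by
\[
A^e=\mathbf 1_e+\kappa\sum_{f\prec e}\frac{\ell(f)^a}{\rho(e,f)^a}A^f,\qquad
B^e=\mathbf 1_e+\kappa\sum_{f\prec e}\frac{\ell(f)^a}{\rho(e-1,f)^a}B^f .
\]

\begin{lemma}\label{lem:major}
For every step $e$ and every $i$ free for $e$,
\begin{align}
\sum_gA^e_g\,\rho(i,g)^{-a}&\le2\rho(i,e)^{-a},&\sum_gB^e_g\,\rho(i,g-1)^{-a}&\le2\rho(i,e-1)^{-a},\label{eq:pot}\\
\sum_gA^e_g\,\rho(e,g)^{b/2}&\le2,&\sum_gB^e_g\,\rho(e-1,g-1)^{b/2}&\le2.\label{eq:mom}
\end{align}
\end{lemma}
\begin{proof}
Use induction along $\prec$ within a class. By the induction hypothesis and \eqref{eq:conv}, the first sum in \eqref{eq:pot} is at most $(1+4\kappa\eps)\rho(i,e)^{-a}$. Since $\rho(e,g)\le\rho(e,f)\rho(f,g)$, the induction hypothesis and \eqref{eq:small} bound the first sum in \eqref{eq:mom} by $1+2\kappa\eps$. Both suffice, as $4\kappa\eps\le1$. The proof for $B^e$ is the same, using $\rho(i,f-1)=\rho(i,f)$ for free $i$.
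\end{proof}

\begin{lemma}\label{lem:minor}
The hypotheses of Proposition~\ref{prop:route} hold with
\[
w(I,J)=\sum_{E\subset[n],\,|E|=|I|}\ \sum_{g,g'}\ \prod_{e\in E}\frac{2\ell(e)^a}{c_1}\,A^e_{g(e)}B^e_{g'(e)},
\]
where $g:E\to I$ and $g':E\to J$ range over bijections.
\end{lemma}
\begin{proof}
Fix an admissible colouring and write $T(\alpha,\beta)=\sum_{e,f}\alpha_eT_{ef}\beta_f$. Define recursively
\[
\alpha^e=\mathbf 1_e-\sum_{f\prec e}\frac{T(\mathbf 1_e,\beta^f)}{\Delta_f}\alpha^f,\qquad
\beta^e=\mathbf 1_e-\sum_{f\prec e}\frac{T(\alpha^f,\mathbf 1_e)}{\Delta_f}\beta^f,\qquad
\Delta_e=T(\alpha^e,\beta^e).
\]
As long as the $\Delta_f$ are non-zero, $T(\alpha^e,\beta^f)=0$ for $e\neq f$. We claim that
\[
|\alpha^e|\le A^e\ \text{ and }\ |\beta^e|\le B^e\ \text{ entrywise},\qquad|\Delta_e|\ge\tfrac12c_1\ell(e)^{-a}.
\]
Assume this for all $f\prec e$ in the class of $e$. By \eqref{eq:env} and \eqref{eq:pot},
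\[
|T(\mathbf 1_e,\beta^f)|\le2C_1\rho(e,f)^{-a},\qquad|T(\alpha^f,\mathbf 1_e)|\le2C_1\rho(e-1,f)^{-a}.
\]
The bounds on $\alpha^e$ and $\beta^e$ follow from the definition of $\kappa$. Moreover, by \eqref{eq:conv},
\[
|\Delta_e-T_{ee}|=\Big|\sum_{f\prec e}\frac{T(\mathbf 1_e,\beta^f)\,T(\alpha^f,\mathbf 1_e)}{\Delta_f}\Big|
\le\frac{16C_1^2\eps}{c_1}\,\ell(e)^{-a}\le\tfrac12c_1\ell(e)^{-a}.
\]
With \eqref{eq:env} this proves the claim.

The changes of basis are unitriangular. So $\det T=\prod_e\Delta_e$, and $(T^{-1})_{ff'}=\sum_e\beta^e_f\Delta_e^{-1}\alpha^e_{f'}$. Apply \eqref{eq:jacobi} and the Cauchy--Binet formula, and bound each determinant by the sum of the moduli of its terms.
\end{proof}

\subsection{Summing over the scales}
For $S=\{i_1<\dots<i_m\}$ put $i_0=0$ and
\[
P(S)=\prod_{l=1}^m\rho(i_{l-1},i_l)^{-b/2}.
\]
The variables $x_{i_1},\ x_{i_2}-x_{i_1},\ \dots$ are independent. The $l$-th has density at most $c_2^{-1}\rho(i_{l-1},i_l)^{-d}$, and the first also has density at most $1/|D|\le1$. Interpolating between the two bounds on the first density gives
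\begin{equation}\label{eq:dens}
\|p_S\|_2\le\|p_S\|_\infty^{1/2}\le|D|^{-\gamma}c_2^{-|S|/2}P(S).
\end{equation}

For $i'<i<i''$ we have $\rho(i',i'')=\max\{\rho(i',i),\rho(i,i'')\}$. So adding a point $i$ to $S$ multiplies $P(S)$ by
\[
\Big(\min_{i'\in S\cup\{0\}}\rho(i,i')\Big)^{-b/2}\le1 .
\]
Let $E,g,g'$ be as in Lemma~\ref{lem:minor}, and put $S(E)=E\cup(E-1)$. Add the points of $S(E)$ to $S(I,J)$ one at a time, and then remove the points not in $S(E)$. This shows that
\[
P(S(I,J))\le P(S(E))\prod_{e\in E}\rho(e,g(e))^{b/2}\,\rho(e-1,g'(e)-1)^{b/2}.
\]
Combine this with \eqref{eq:dens}, and sum over all maps $g,g'$ using \eqref{eq:mom}. We get
\[
\sum_{I,J}\eta(I,J)\le|D|^{-\gamma}\sum_{E}\mu^{|E|}P(S(E))\prod_{e\in E}\ell(e)^a,\qquad\mu=\frac{8\sqrt\lambda}{c_1c_2}.
\]

Let $h_i=\max\{\ell(i),\ell(i+1)\}^{a/2}$, with $\ell(0)=1$. One of $i$ and $i+1$ has level $0$, so
\[
\prod_{e\in E}\ell(e)^a\le\prod_{i\in S(E)}L^{a/2}h_i.
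\]
A set $S$ equals $S(E)$ for at most $2^{|S|}$ sets $E$, and $|E|\ge|S|/2$. Thus, when $\mu\le1$,
\begin{equation}\label{eq:total}
\sum_{I,J}\eta(I,J)\le|D|^{-\gamma}\sum_{S\subset\{0,\dots,n\}}P(S)\prod_{i\in S}\nu h_i,\qquad\nu=2\sqrt\mu\,L^{a/2}.
\end{equation}
Since $a\theta<b$, the series
\[
\Sigma=\sum_{j\ge0}3^j\,\ell_j^{-b/2}\,\ell_{j+1}^{a/2}
\]
converges. Take $q$ so large that $\mu\le1$ and $\nu\Sigma\le1$.

For a dyadic interval $Q$ of indices, let $h(Q)=\max_{i\in Q}h_i$ and
\[
Z(Q)=\sum_{\emptyset\neq\{i_1<\dots<i_m\}\subset Q}\ \prod_{l=1}^m\nu h_{i_l}\prod_{l=2}^m\rho(i_{l-1},i_l)^{-b/2}.
\]
We claim that $Z(Q)\le\nu3^jh(Q)$ when $Q$ has $2^j$ elements. This is clear for $j=0$. Let $Q=[u2^{j+1},(u+1)2^{j+1})$ have halves $Q'$ and $Q''$. Then
\[
Z(Q)=Z(Q')+Z(Q'')+\ell_j^{-b/2}Z(Q')Z(Q'').
\]
One of $u$ and $u+1$ is odd, and the half on that side has $h\le\ell_{j+1}^{a/2}$. Hence
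\[
Z(Q)\le\nu3^jh(Q)\big(2+\nu3^j\ell_j^{-b/2}\ell_{j+1}^{a/2}\big)\le\nu3^{j+1}h(Q),
\]
which proves the claim.

Split $\{0,\dots,n\}$ into $\{0\}$ and the intervals $[2^j,2^{j+1})$, on which $h\le\ell_{j+1}^{a/2}$. The sum over $S$ in \eqref{eq:total} equals
\[
(1+\nu h_0)\prod_{j=0}^t\Big(1+\ell_j^{-b/2}Z\big([2^j,2^{j+1})\big)\Big)\le\big(1+L^{a/2}/\Sigma\big)\exp(1).
\]
This does not depend on $n$. Proposition~\ref{prop:route} gives $\tau_q(D,\Lambda)\le C|D|^{-\gamma}$ for every $\Lambda$, which proves Theorem~\ref{thm:long}. \qed

\section{The criterion and strong tolerance}

\subsection{Proof of Theorem~\ref{thm:crit}}
Assume (iii). Splitting the integral defining $\mathfrak s$ at $|x|=1/|\xi|$ gives $\mathfrak s(\xi)=O(|\xi|)$ for $d=1$, and $\mathfrak s(\xi)=O(|\xi|^2\log(1/|\xi|))$ for $d=2$. Either bound implies (ii).

Assume (ii). Since $K$ is a projection,
\[
{\rm Var}\sum_{x\in\Pq}f(x)=\frac q2\iint|f(x)-f(y)|^2k(x-y)^2\,dx\,dy=\frac q{(2\pi)^d}\int|\hat f|^2\,\mathfrak s .
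\]
So $\Pq$ has structure factor $q\mathfrak s$, which is continuous and positive away from the origin. Its reciprocal is not integrable near the origin, and $\Pq$ is number rigid by \cite[Theorem 1]{LR}. This is (i).

If (iii) fails, then either $K$ has order $a<d$, or $d\ge3$ and $k(x)=O(|x|^{-d})$. By Theorem~\ref{thm:long} or Theorem~\ref{thm:short}, $\tau_q(D)<1$ for some $q$ and $D$. So (i) fails. \qed

\subsection{Proof of Theorem~\ref{thm:fermi}}
We first check that a smooth Fermi surface gives a kernel of order $(d+1)/2$. By Sard's theorem there is a unit vector $\omega$ such that $\pm\omega$ are regular values of the Gauss map of $\partial\Omega$. Let $x$ lie in a narrow cone around $\omega$. The points of $\partial\Omega$ with normal parallel to $x$ form a finite non-empty family $\xi_j(x)$. They depend smoothly on $x/|x|$ and have non-zero Gaussian curvature. The divergence theorem and stationary phase give
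\[
K(x,0)=|x|^{-(d+1)/2}\Big(\sum_jb_j(x/|x|)\,e^{ix\cdot\xi_j(x)}+O(1/|x|)\Big),
\]
with smooth non-vanishing $b_j$. The phases have distinct gradients $\xi_j(x)$. So the cross terms in the squared modulus of the sum have average $o(1)$ over the part of the cone where $R<|x|<2R$. This proves both bounds in Definition~\ref{def:order}.

For $d\ge2$ we have $(d+1)/2<d$, so Theorem~\ref{thm:long} applies to the Fermi gas. Theorem~\ref{thm:short} applies to the Ginibre ensemble on $\C^n$, $n\ge2$. In both cases, for all $q\ge q_0$,
\begin{equation}\label{eq:tau0}
\tau_q(Q)\to0\quad\text{as the cube $Q$ increases to }\R^d.
\end{equation}
In both cases every function in $H$ extends to an entire function on $\C^d$. By Lemma~\ref{lem:resample} in the appendix, given $N_Q$ and $\Pq_{Q^c}$, the law of the positions in $Q$ is almost surely equivalent to Lebesgue measure.

Fix a bounded Borel set $D$, a cube $Q\supset D$, and an event $\cA$ with $\P(\Pq\in\cA)=0$. Let $\mathcal G$ be the set of pairs $(m,X)$, with $m\ge0$ and $X$ a configuration in $Q^c$, such that $X\cup\{y_1,\dots,y_m\}\notin\cA$ for almost every $y\in Q^m$. By the lemma, $(N_Q,\Pq_{Q^c})\in\mathcal G$ almost surely. So with probability at least $1-2\tau_q(Q)$, both pairs $(N_Q\pm1,\Pq_{Q^c})$ are in $\mathcal G$. By the lemma and Fubini's theorem, almost surely on this event,
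\[
\Pq\cup\{y\}\notin\cA\ \text{ for almost every }y\in D,\qquad
\Pq\setminus\{y\}\notin\cA\ \text{ for every }y\in\Pq_D .
\]
By \eqref{eq:tau0}, these two statements hold almost surely. That is, $\Pq$ is insertion and deletion tolerant.

Let $\mathsf P$ be the law of $\Pq$. Let $\mathsf P_D$ be the law of the union of $\Pq_{D^c}$ and an independent Poisson process on $D$. The exceptional configurations in the last display form another null event, so we can iterate over any finite number of deletions and insertions. Hence $\mathsf P_D\ll\mathsf P$, and likewise $\mathsf P_Q\ll\mathsf P$.

Conversely, the lemma gives $\mathsf P\ll\mathsf P_Q$. Under $\mathsf P_Q$ the configuration in $D$ is Poisson and independent of the configuration in $D^c$. The law of the latter is absolutely continuous with respect to its law under $\mathsf P$. So $\mathsf P\ll\mathsf P_Q\ll\mathsf P_D$. Disintegrating the equivalent measures $\mathsf P$ and $\mathsf P_D$ over the configuration in $D^c$ proves the theorem. \qed

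\section{Appendix: Resampling the positions}

\begin{lemma}\label{lem:resample}
Suppose that every function in $H$ extends to an entire function on $\C^d$. Let $Q$ be a cube and $q\ge1$. Replace the points of $\Pq$ in $Q$ by the same number of independent uniform points of $Q$. The resulting law is equivalent to the law of $\Pq$.
\end{lemma}
\begin{proof}
We can resample the copies separately, so let $q=1$. By the closed graph theorem, the function
\[
\Gamma(z)=\sup\{|f(z)|^2:f\in H,\ \|f\|=1\}
\]
is locally bounded on $\C^d$. Fix $m\ge1$ and an open ball $\mathcal B\subset\C^{dm}$ containing the closure of $Q^m$.

Consider the process with kernel $K_N$. Suppose it has $m$ points $y\in Q^m$ and the configuration $X$ outside $Q$. Let $f_X(y)$ be the determinant of $\varphi_1,\dots,\varphi_N$ evaluated at these $N$ points. It is entire in $y$. The conditional density of $y$ is $|F_X|^2$, where $F_X=f_X/\|f_X\|_{L^2(Q^m)}$. Integrating over unordered $X$, the Cauchy--Binet formula and Hadamard's inequality give
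\[
\int|f_X(z)|^2dX\le\det\Big(\sum_{l\le N}\varphi_l(z_i)\overline{\varphi_l(z_j)}\Big)_{i,j\le m}\le\prod_{i=1}^m\Gamma(z_i).
\]
Therefore $\E\big[\|F_X\|_{L^2(\mathcal B)}^2;\,N_Q=m\big]$ is bounded uniformly in $N$.

For each $C$, consider the holomorphic functions $F$ on $\mathcal B$ with $\|F\|_{L^2(\mathcal B)}\le C$ and $\|F\|_{L^2(Q^m)}=1$. By Montel's theorem they form a compact set for uniform convergence on $Q^m$, and each is non-zero almost everywhere on $Q^m$. So they are uniformly bounded there, and the volume of $\{y\in Q^m:|F(y)|<t\}$ tends to $0$ uniformly as $t\to0$.

With Markov's inequality this gives the following. For every $\eps>0$ there is $\delta>0$, independent of $N$, such that an event contained in $\{N_Q=m\}$ with probability less than $\delta$ under either the original or the resampled law has probability at most $\eps$ under the other. By convergence in total variation on bounded sets, the same holds for $\Pi$ and local events. Any event can be approximated by local events under the sum of the two laws. So the two laws have the same null sets within $\{N_Q=m\}$, for every $m$.
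\end{proof}

\end{document}
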